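\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cb}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp dimension-free matrix weighted estimates]{Sharp dimension-free
$A_1$ and $A_q$ estimates for matrix weighted singular integrals}
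\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an $n\times n$ matrix $A_q$ weight and let $1\le q<p<\infty$.
Isralowitz, Pott and Rivera-R\'ios bounded the $L^p(W)$ norm of a
Calder\'on--Zygmund operator by $c_n[W]_{A_q}$. We show that the constant can be
taken independent of $n$ exactly when $p\ge q+2$. We also find the best power of
$[W]_{A_q}$ in a dimension-free bound for the remaining exponents: it is
$\frac{p+q+2}{2p}$ if $q<p<q+2$, and $p'$ if $q=p$. The corresponding sharp
bounds are proved for commutators of every order. The main tool is a convex body
domination with a remainder, whose constants do not depend on the dimension of
the target space.
\end{abstract}

\maketitle

\section{Introduction}

A scalar weight $w$ on $\R^d$ is in the Muckenhoupt class $A_p$, $1<p<\infty$,
when
\[
[w]_{A_p}=\sup_Q\av{w}_Q\av{w^{1-p'}}_Q^{p-1}<\infty ,
\]
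where $\av{\cdot}_Q$ is the average over the cube $Q$. It is in $A_1$ when
$[w]_{A_1}=\|Mw/w\|_{L^\infty}<\infty$. The way these constants enter the norm
of a Calder\'on--Zygmund operator $T$ is well understood. T.~Hyt\"onen \cite{H}
proved that the norm on $L^2(w)$ is at most linear in $[w]_{A_2}$. For $w\in A_1$,
A.~Lerner, S.~Ombrosi and C.~P\'erez \cite{LOP} obtained a linear bound on every
$L^p(w)$, and C.~Ortiz-Caraballo \cite{OC} a quadratic one for the commutator
$[b,T]f=bTf-T(bf)$ with $b\in BMO$.

Now let $W:\R^d\to\C^{n\times n}$ be a matrix weight, that is, a measurable
function with positive definite values, and put
$\|f\|_{L^p(W)}=\|W^{1/p}f\|_{L^p(\R^d;\C^n)}$. The matrix $A_p$ condition
originates in the work of S.~Treil and A.~Volberg \cite{TV}. In the form given to
it by S.~Roudenko \cite{R} it reads
\begin{equation}\label{eq:Ap}
[W]_{A_p}=\sup_Q\frac1{|Q|}\int_Q\Big(\frac1{|Q|}\int_Q
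\|W^{\frac1p}(x)W^{-\frac1p}(y)\|^{p'}dy\Big)^{\frac p{p'}}dx<\infty ,
\end{equation}
with the operator norm inside the integral. By means of convex body domination,
F.~Nazarov, S.~Petermichl, S.~Treil and A.~Volberg \cite{NPTV} for $p=2$, and
D.~Cruz-Uribe, J.~Isralowitz and K.~Moen \cite{CIM} for all $p$, proved that
\begin{equation}\label{eq:CIM}
\|T\|_{L^p(W)\to L^p(W)}\le c_{n,d,p,T}[W]_{A_p}^{p'-\frac1p}.
\end{equation}
This exponent is now known to be optimal for each fixed $n\ge2$. The case $p=2$ is
due to K.~Domelevo, S.~Petermichl, S.~Treil and A.~Volberg \cite{DPTV}, and the
general case to Y.~Jiao, X.~Quan, L.~Wu and G.~Xie \cite{JQWX}; see also the work
of F.~Bu, D.~Yang and W.~Yuan \cite{BYY}. For $1\le q<p$, J.~Isralowitz, S.~Pott
and I.~P.~Rivera-R\'ios \cite[Theorems 1 and 2]{IPR} recovered the scalar
exponents:
\begin{equation}\label{eq:IPR}
\begin{split}
\|T\|_{L^p(W)\to L^p(W)}&\le c_{n,d,p,q,T}[W]_{A_q},\\
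\|[b,T]\|_{L^p(W)\to L^p(W)}&\le c_{n,d,p,q,T}\|b\|_{BMO}[W]_{A_q}^2 .
\end{split}
\end{equation}

The powers in \eqref{eq:IPR} cannot be lowered, so what remains is the dependence
on $n$. That dependence is built into the method. Convex body domination is
obtained one coordinate at a time, and the recent general theorem of
A.~Laukkarinen and E.~Lorist \cite{LL} has a constant that is polynomial in $n$.
A.~Limani and S.~Pott \cite{LiP} proved dimension-free $L^2$ bounds for the
dominating sparse operators, and deduced that the domination itself fails in
infinite dimensions. The reason is an example of T.~A.~Gillespie, S.~Pott,
S.~Treil and A.~Volberg \cite{GPTV} (see \cite{HLYY} for other $p$): the Hilbert
transform has no dimension-free bound in terms of
$\sup_Q\|\av{W}_Q^{1/2}\av{W^{-1}}_Q^{1/2}\|^2$. However, this quantity is
comparable to \eqref{eq:Ap} only up to a factor depending on $n$, so the example
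does not decide whether \eqref{eq:CIM} and \eqref{eq:IPR} hold uniformly in $n$.
The closest positive result that we know of is that of S.~Pott \cite{Po}, who
proved that the Hilbert transform is bounded on $L^2(W)$ for an operator weight
$W$ if both $W$ and $W^{-1}$ satisfy a matrix reverse H\"older condition.

In this paper we determine the optimal dimension-free form of \eqref{eq:CIM} and
\eqref{eq:IPR} for all $p$ and $q$.

\section{Main Results}

We use the same weight constants as \cite{IPR}. For $q>1$ this is \eqref{eq:Ap},
and for $q=1$ it is the constant of M.~Frazier and S.~Roudenko \cite{FR}.

\begin{defn}
The $A_1$ constant of a matrix weight $W$ is
\[
[W]_{A_1}=\sup_Q\esssup_{y\in Q}\frac1{|Q|}\int_Q\|W(x)W^{-1}(y)\|\,dx .
\]
\end{defn}

By a Calder\'on--Zygmund operator we mean a bounded operator on $L^2(\R^d)$ that
is given, off the support of the function, by a kernel with
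$|K(x,y)|\le C_K|x-y|^{-d}$ and
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le
\omega\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|^d},
\qquad |x-x'|<\tfrac12|x-y| .
\]
Here $\omega$ is a modulus of continuity with $\int_0^1\omega(t)\frac{dt}t<\infty$.
The operator acts on vector valued functions componentwise. We begin with $A_1$
weights.

\begin{thm}\label{thm:A1}
Let $T$ be a Calder\'on--Zygmund operator, $b\in BMO$, and let $W\in A_1$ be a
matrix weight of any size. If $3\le p<\infty$, then
\begin{align*}
\|T\|_{L^p(W)\to L^p(W)}&\le c_{d,p,T}[W]_{A_1},\\
\|[b,T]\|_{L^p(W)\to L^p(W)}&\le c_{d,p,T}\|b\|_{BMO}[W]_{A_1}^2 .
\end{align*}
If $1<p<3$, the same inequalities hold with the exponents $\frac{p+3}{2p}$ and
$1+\frac{p+3}{2p}$. The constants do not depend on $n$.
\end{thm}

This is the case $q=1$, $m\le1$ of the next result. We write $T_b^0=T$ and
$T_b^m=[b,T_b^{m-1}]$, and we set
\begin{equation}\label{eq:alpha}
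\alpha(p,q,m)=
\begin{cases}
\max\big\{1,\frac{p+q+2}{2p}\big\}+m,& 1\le q<p,\\[3pt]
p'+m\max\big\{1,\frac1{p-1}\big\},& q=p .
\end{cases}
\end{equation}

\begin{thm}\label{thm:Aq}
Let $1<p<\infty$, $1\le q\le p$ and $m\in\{0,1,2,\dots\}$. Let $T$ be a
Calder\'on--Zygmund operator and $b\in BMO$. For every $n$ and every $n\times n$
weight $W\in A_q$,
\[
\|T_b^m\|_{L^p(W)\to L^p(W)}\le
c_{d,p,q,m,T}\,\|b\|_{BMO}^m\,[W]_{A_q}^{\alpha(p,q,m)} .
\]
\end{thm}

All these exponents are attained by the Hilbert transform $H$.

\begin{thm}\label{thm:sharp}
Let $p,q,m$ be as in Theorem \ref{thm:Aq}. There is $c=c_{p,q,m}>0$ such that for
every sufficiently large $L$ there are an integer $n$, an $n\times n$ weight $W$
on $\R$ with $[W]_{A_q}\le L$, and a function $b$ with $\|b\|_{BMO}\le1$, for which
\[
\|H_b^m\|_{L^p(W)\to L^p(W)}\ge c\,L^{\alpha(p,q,m)} .
\]
\end{thm}

Thus \eqref{eq:IPR} holds uniformly in $n$ for all Calder\'on--Zygmund operators
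if and only if $p\ge q+2$. For $q<p<q+2$ the linear bound of \cite{IPR} is the
better one when $n$ is fixed, but its constant must tend to infinity with $n$. In
\eqref{eq:CIM} the exact price of uniformity is a factor $[W]_{A_p}^{1/p}$. In
particular, the sharp $A_2$ exponent, which is $1$ for scalar weights and
$\frac32$ for matrices of a fixed size, is $2$ for matrices of arbitrary size. We
do not consider the maximal functions and rough operators that also appear in
\cite{IPR}, nor the refinements involving $A_\infty$ constants.

Section \ref{sec:dom} contains the substitute for convex body domination.
Section \ref{sec:RH} contains the facts about weights that take the place of
reducing matrices. Theorems \ref{thm:A1} and \ref{thm:Aq} are proved in Section
\ref{sec:proofs}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

The constants implicit in $\lesssim$ and $\simeq$ may depend on $d,p,q,m,T$, and
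on nothing else. We write $\av{h}_{s,Q}=\av{|h|^s}_Q^{1/s}$ for $s>0$. Inner
products $(\cdot,\cdot)$ are linear in the first variable.

\section{Convex body domination with a remainder}\label{sec:dom}

For a cube $Q$, let $x_Q$ be its center, $\ell(Q)$ its side length and $\cD(Q)$
the family of its dyadic subcubes. A \emph{stopping family} in a cube $Q_0$ is a
union $\cS=\bigcup_{k\ge0}\cS_k$, where $\cS_0=\{Q_0\}$ and $\cS_{k+1}$ consists of
the children of the cubes of $\cS_k$. The children of $Q$ are pairwise disjoint
cubes of $\cD(Q)$ of total measure at most $|Q|/2$. Such a family is
$\frac12$-sparse. Given an integer $J\ge1$, we group the generations into blocks
\[
\cB_j=\bigcup_{jJ\le k<(j+1)J}\cS_k,\qquad j\ge0 .
\]

Let $X$ be a finite dimensional complex vector space. A seminorm on $X$ is
\emph{Hilbertian} if it has the form $\rho(v)=|Av|$ for a linear map $A$ into a
Euclidean space. Following \cite{NPTV}, but with complex multipliers, the convex
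body average of $F:Q\to X$ is
\[
\cb{F}_Q=\{\av{\varphi F}_Q:\ \varphi:Q\to\C,\ |\varphi|\le1\}.
\]
Its elements $v$ satisfy $\rho(v)\le\av{\rho(F)}_Q$ for every seminorm $\rho$.

The theorem below splits each term of a sparse decomposition into an element of
the convex body and a remainder. The remainder is controlled only in norms that
are prescribed in advance. In exchange, $J$ consecutive normalized remainders add
up to at most $C\sqrt J$.

\begin{thm}\label{thm:dom}
Let $T$ be a Calder\'on--Zygmund operator, let $F\in L^\infty(\R^d;X)$ be supported
in a cube $Q_0$, and let $J\ge1$ be an integer. Let $(\rho_z)_{z\in\R^d}$ be a
measurable family of Hilbertian seminorms on $X$. Let $\cH$ be a Hilbert space,
and let $A_Q:X\to\cH$, $Q\in\cD(Q_0)$, be linear maps with
$\av{\|A_QF\|_\cH}_{3Q}\le1$. Then there are a stopping family $\cS$ in $Q_0$ and
$X$-valued functions $G_Q,R_Q$ supported in $Q$ such that
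\[
TF=\sum_{Q\in\cS}(G_Q+R_Q)\qquad\text{a.e.\ on }Q_0 ,
\]
and, for a.e.\ $x$, all $Q\in\cS$ and all $j\ge0$,
\begin{gather}
G_Q(x)\in C\cb{F}_{3Q},\label{eq:dom1}\\
\Big(\frac1{|3Q|}\int_{3Q}\rho_z(R_Q(x))^{\frac12}dz\Big)^2
\le\frac C{|3Q|}\int_{3Q}\av{\rho_z(F)}_{3Q}\,dz,\label{eq:dom2}\\
\Big\|\sum_{Q\in\cB_j}A_QR_Q(x)\Big\|_\cH\le C\sqrt J .\label{eq:dom3}
\end{gather}
The constant $C$ depends only on $d$ and $T$. If $A_Q=0$, then $G_Q=0$.
\end{thm}

The cubes are selected as in A.~Lerner's proof of sparse domination \cite{Le}. To
get \eqref{eq:dom3} we make each new term almost orthogonal to the sum of the
previous ones. That device is familiar from D.~Blackwell's approachability theorem
\cite{Bl}. The point here is that it imposes a single linear condition per cube,
and one such condition can be met by subtracting an element of the convex body.

\subsection{A local estimate}

It is classical that $T$ is of weak type $(1,1)$. By \cite{Le}, so is
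\[
M_Tg(x)=\sup_{P\ni x}\esssup_{\xi\in P}|T(g\chi_{\R^d\setminus3P})(\xi)| .
\]
Given a cube $Q$, a Hilbertian seminorm $\rho$ and $F\in L^\infty(\R^d;X)$, put
for $x\in Q$
\[
\cM_Q[\rho](x)=\rho\big(T(F\chi_{3Q})(x)\big)+M\big(\rho(F)\chi_{3Q}\big)(x)
+\sup_{x\in P\in\cD(Q)}\ \sup_{\xi\in P}\rho\big(T(F\chi_{3Q\setminus3P})(\xi)\big).
\]
In the last term we use the representative given by the kernel, which is
continuous on $P$.

\begin{lem}\label{lem:local}
We have $\av{\cM_Q[\rho]}_{\frac12,Q}\le c_{d,T}\av{\rho(F)}_{3Q}$.
\end{lem}

\begin{proof}
For the middle term this is Kolmogorov's inequality. For the other two, write
$\rho(v)=|Av|$ and let $\gamma$ be a standard complex Gaussian vector in the target
space of $A$. Then $\mathbb E|(Av,\gamma)|^s=c_s\rho(v)^s$, with $c_s$ depending
only on $s$. Put $g_\gamma=(AF,\gamma)\chi_{3Q}$. The square roots of the first and
third terms are at most $c_{1/2}^{-1}\mathbb E|Tg_\gamma|^{1/2}$ and
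$c_{1/2}^{-1}\mathbb E(M_Tg_\gamma)^{1/2}$. By the inequalities of Kolmogorov and
Jensen, their averages over $Q$ are bounded by a constant times
$\mathbb E\av{|g_\gamma|}_{3Q}^{1/2}\le(c_1\av{\rho(F)}_{3Q})^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dom}}

We construct $\cS$ by induction, together with linear maps $\pi_Q:X\to X$. Let
$Q\in\cS_k$, and let $Q_0\supsetneq\dots\supsetneq Q_k=Q$ be its chain of
ancestors. The maps $\pi_{Q_i}$ with $i<k$ are already defined.

\emph{Step 1: the map $\pi_Q$.} Let $k_0=J\lfloor k/J\rfloor$ and define
\[
\Psi_Q=\sum_{i=k_0}^{k-1}(A_{Q_i}\pi_{Q_i}F)\chi_{3Q_i\setminus3Q_{i+1}},
\qquad S_Q(x)=\int K(x,y)\Psi_Q(y)\,dy\quad(x\in Q).
\]
The sum is empty if $k=k_0$, and $\Psi_Q$ always vanishes on $3Q$. Consider the
linear functional and the vector
\[
\lambda_Q(v)=(A_Qv,S_Q(x_Q))_\cH,\qquad
v_Q=\big\langle\,\overline{\sgn\lambda_Q(F)}\,F\big\rangle_{3Q}\in\cb{F}_{3Q}.
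\]
Then $\lambda_Q(v_Q)=\av{|\lambda_Q(F)|}_{3Q}$. If this number is zero, let $\pi_Q$
be the identity. Otherwise let
\[
\pi_Qv=v-\frac{\lambda_Q(v)}{\lambda_Q(v_Q)}\,v_Q .
\]
In both cases $\lambda_Q(\pi_QF)=0$ a.e.\ on $3Q$, and for every seminorm $\rho$
\begin{equation}\label{eq:pi}
\av{\rho(\pi_QF)}_{3Q}\le\av{\rho(F)}_{3Q}+\rho(v_Q)\le2\av{\rho(F)}_{3Q}.
\end{equation}

\emph{Step 2: the children of $Q$.} On $Q$ define
\[
g_1=\cM_Q\big[|\lambda_Q|\big]^{\frac12},\qquad
g_2=\cM_Q\big[\|A_Q\pi_Q\cdot\|_\cH\big]^{\frac12},\qquad
g_3=\frac1{|3Q|}\int_{3Q}\cM_Q[\rho_z\circ\pi_Q]^{\frac12}dz .
\]
The set $E=\bigcup_{i=1}^3\{g_i>3\cdot2^{d+2}\av{g_i}_Q\}$ has measure at most
$2^{-d-2}|Q|$. By Lemma \ref{lem:local}, \eqref{eq:pi} and Jensen's inequality, on
$Q\setminus E$ we have
\begin{equation}\label{eq:good}
g_1^2\lesssim\av{|\lambda_Q(F)|}_{3Q},\qquad g_2^2\lesssim1,\qquad
g_3^2\lesssim\frac1{|3Q|}\int_{3Q}\av{\rho_z(F)}_{3Q}\,dz .
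\end{equation}
The children of $Q$ are the maximal $P\in\cD(Q)$ with $|P\cap E|>2^{-d-1}|P|$. They
cover $E$ up to a null set, and their total measure is at most $|Q|/2$. By
maximality $|P\cap E|\le|P|/2$, so each child contains a point outside $E$. In
particular
\begin{equation}\label{eq:infM}
\inf_PM\big(\|A_Q\pi_QF\|_\cH\,\chi_{3Q}\big)\lesssim1
\qquad\text{for every child $P$ of $Q$.}
\end{equation}

\emph{Step 3: the decomposition.} With $P$ running over the children of $Q$, put
\[
U_Q=\chi_QT(F\chi_{3Q})-\sum_P\chi_PT(F\chi_{3P}),\qquad
R_Q=\pi_QU_Q,\qquad G_Q=U_Q-R_Q .
\]
Almost every point lies in finitely many cubes of $\cS$, so $\sum_QU_Q$ telescopes
to $TF$ a.e.\ on $Q_0$. For a.e.\ $x\in Q$ there is $x'\in Q\setminus E$ such that
\[
\rho(U_Q(x))\le\cM_Q[\rho](x')\qquad\text{for all Hilbertian }\rho .
\]
Indeed, if $x$ lies in no child we take $x'=x$. If $x$ lies in a child $P$, then
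$U_Q(x)=T(F\chi_{3Q\setminus3P})(x)$ and any $x'\in P\setminus E$ will do.

Now $G_Q$ is either zero or equal to $\lambda_Q(U_Q)v_Q/\lambda_Q(v_Q)$, and it is
zero if $A_Q=0$. Hence the first inequality in \eqref{eq:good} gives
\eqref{eq:dom1}. The third gives \eqref{eq:dom2}. The second, together with
$\lambda_Q(\pi_QF)=0$ on $3Q$, gives
\begin{equation}\label{eq:orth}
\|A_QR_Q(x)\|_\cH\lesssim1,\qquad (A_QR_Q(x),S_Q(x_Q))_\cH=0
\qquad\text{for a.e.\ }x\in Q .
\end{equation}

\emph{Step 4: the oscillation of $S_Q$.} We claim that
$\av{\|\Psi_Q\|_\cH}_{Q'}\lesssim1$ for every cube $Q'$ centered at $x_Q$. If
$\ell(Q')\le2\ell(Q_{i+1})$, then $Q'\subset3Q_{i+1}$ and the $i$th term of $\Psi_Q$
vanishes on $Q'$. If some index remains, let $i_0$ be the smallest one. Then
$Q_{i_0+1}\subset Q'$, so the average of the term $i_0$ is bounded by
\eqref{eq:infM}. By \eqref{eq:pi}, the later terms contribute at most
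\[
\sum_{i>i_0}\frac{2|3Q_i|}{|Q'|}\le4\cdot3^d\,\frac{|Q_{i_0+1}|}{|Q'|}\le4\cdot3^d .
\]
This proves the claim.

The kernel conditions provide numbers $\omega_l$ with
$\sum_{l\ge1}\omega_l\le c_{d,T}$ such that
$|K(x,y)-K(x_Q,y)|\le\omega_l/|3^{l+1}Q|$ for $x\in Q$ and
$y\in3^{l+1}Q\setminus3^lQ$. (Use the size condition for $l\le c_d$ and the Dini
condition for the other $l$.) Therefore
\begin{equation}\label{eq:osc}
\|S_Q(x)-S_Q(x_Q)\|_\cH\le\sum_{l\ge1}\omega_l\av{\|\Psi_Q\|_\cH}_{3^{l+1}Q}
\lesssim1,\qquad x\in Q .
\end{equation}

\emph{Step 5: proof of \eqref{eq:dom3}.} For a.e.\ $x\in Q$ we have
$S_Q(x)=\sum_{i=k_0}^{k-1}A_{Q_i}R_{Q_i}(x)$, which is the sum of the terms that
precede $Q$ in its block. By \eqref{eq:orth} and \eqref{eq:osc},
\begin{multline*}
\|S_Q(x)+A_QR_Q(x)\|_\cH^2-\|S_Q(x)\|_\cH^2\\
=\|A_QR_Q(x)\|_\cH^2+2\operatorname{Re}\big(A_QR_Q(x),S_Q(x)-S_Q(x_Q)\big)_\cH
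\le c_{d,T}.
\end{multline*}
At most $J$ cubes of a block contain $x$, and \eqref{eq:dom3} follows. \qed

\section{The reverse H\"older inequality and an interpolation lemma}\label{sec:RH}

We use the sharp reverse H\"older inequality of T.~Hyt\"onen and C.~P\'erez
\cite{HP} in the following form. There is $\tau=\tau_d\ge2$ such that, for
$1\le q<\infty$, every scalar weight $w\in A_q$ and every cube $Q$,
\begin{equation}\label{eq:RH}
\av{w}_{r,Q}\le2\av{w}_Q\qquad\text{whenever }r'\ge\tau[w]_{A_q}.
\end{equation}

Fix a matrix weight $W\in A_q$. We may assume that it is positive definite at every
point. From now on
\[
L=[W]_{A_q},\qquad V=W^{\frac1q},\qquad\Gamma(x,y)=\|V(x)V^{-1}(y)\|,\qquad
\Gamma_Qh(x)=\frac1{|Q|}\int_Q\Gamma(x,y)h(y)\,dy .
\]
Note that $\Gamma(x,z)\le\Gamma(x,y)\Gamma(y,z)$. Call a measurable function
$u:\R^d\to(0,\infty)$ \emph{subordinate} if $u(x)\le\Gamma(x,y)u(y)$ for all $x,y$.
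Inserting $u(x)/u(y)\le\Gamma(x,y)$ in the definition of $[W]_{A_q}$ shows that
\begin{equation}\label{eq:sub}
[u^q]_{A_q}\le L\qquad\text{for every subordinate }u .
\end{equation}
The example $u=\|V\|$ shows that $L\ge1$.

\begin{lem}\label{lem:RH}
Let $h\ge0$ be bounded and let $r'=\tau L$. For every cube $Q$,
\begin{equation}\label{eq:RH1}
\av{\Gamma_Qh}_{qr,Q}\le2L^{\frac1q}\av{h}_{q,Q}.
\end{equation}
If $q>1$ and $s'=\tau L^{q'-1}$, then also
\begin{equation}\label{eq:RH2}
\av{\Gamma_Qh}_Q\le2L^{\frac1q}\av{h}_{(q's)',Q}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\av{h}_Q>0$. By Fubini's theorem if $q=1$, and by H\"older's
inequality if $q>1$, we have $\av{\Gamma_Qh}_{q,Q}\le L^{1/q}\av{h}_{q,Q}$. Moreover
$\Gamma_Qh(x)\le\Gamma(x,y)\Gamma_Qh(y)$. So $\Gamma_Qh$ is finite everywhere and
subordinate, and \eqref{eq:RH1} follows from \eqref{eq:sub} and \eqref{eq:RH}.

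For \eqref{eq:RH2} let $\beta(y)=\av{\Gamma(\cdot,y)}_Q$. The inequalities of
Minkowski and Jensen give $\av{\beta}_{q',Q}\le L^{1/q}$. Since
$\beta(y)\le\beta(x)\Gamma(x,y)$, the function $1/\beta$ is subordinate. Hence
$[\beta^{q'}]_{A_{q'}}=[\beta^{-q}]_{A_q}^{q'-1}\le L^{q'-1}$, and \eqref{eq:RH}
yields $\av{\beta}_{q's,Q}\le2L^{1/q}$. It remains to apply H\"older's inequality to
$\av{\Gamma_Qh}_Q=\av{\beta h}_Q$.
\end{proof}

When $q<p$, the hypothesis concerns $V$ while the conclusion concerns
$W^{1/p}=V^\theta$, with $\theta=q/p$. We pass from one to the other by the
$J$-method of J.-L.~Lions and J.~Peetre \cite{LP}, and include the short proof of
the inequality that we need. For a finitely supported sequence
$\mathbf v=(v_l)_{l\in\mathbb Z}$ in $\C^n$ put
\begin{equation}\label{eq:norms}
\Sigma\mathbf v=\sum_lv_l,\qquad
\|\mathbf v\|_*^2=\sum_l2^{2\theta l}|v_l|^2,\qquad
\rho_x(\mathbf v)^2=\sum_l2^{2(\theta-1)l}|V(x)v_l|^2 .
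\end{equation}

\begin{lem}\label{lem:interp}
If $0<\theta<1$, then
$|V^\theta(x)\Sigma\mathbf v|\le c_\theta\|\mathbf v\|_*^{1-\theta}\rho_x(\mathbf v)^\theta$.
\end{lem}

\begin{proof}
Let $a>0$. Splitting the sum at $2^l=a$ we find
$\sum_l(2^{2\theta l}+a^22^{2(\theta-1)l})^{-1}\le c_\theta a^{-2\theta}$. By the
Cauchy--Schwarz inequality, for scalars $\xi_l$,
\[
a^{2\theta}\Big|\sum_l\xi_l\Big|^2\le
c_\theta\sum_l\big(2^{2\theta l}+a^22^{2(\theta-1)l}\big)|\xi_l|^2 .
\]
Given $t>0$, apply this to each coordinate in an orthonormal eigenbasis of $tV(x)$,
with $a$ the corresponding eigenvalue, and add. The result is
$t^{2\theta}|V^\theta(x)\Sigma\mathbf v|^2\le
c_\theta(\|\mathbf v\|_*^2+t^2\rho_x(\mathbf v)^2)$. For $\mathbf v\ne0$ take
$t=\|\mathbf v\|_*/\rho_x(\mathbf v)$.
\end{proof}

\section{Proofs of the $A_1$ and $A_q$ estimates}\label{sec:proofs}

It is enough to prove Theorem \ref{thm:Aq}. Call $f:\R^d\to\C^n$ \emph{admissible}
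if it is bounded and vanishes outside a bounded set on which $W$ and $W^{-1}$ are
bounded. Such functions are dense in $L^p(W)$, and we prove the estimates for them.
With $r$ and $s$ as in Lemma \ref{lem:RH}, we fix
\[
J=\lceil2r'\rceil\simeq L,\qquad
t=\begin{cases}q,&q<p,\\(p's)',&q=p,\end{cases}\qquad
\Lambda=\begin{cases}L^{\alpha(p,q,0)},&q<p,\\L^{1+\frac1p},&q=p,\end{cases}
\qquad\frac1D=\frac1t-\frac1p .
\]
Thus $D\simeq1$ if $q<p$, and $D=p's'\simeq L^{p'-1}$ if $q=p$. In both cases
\begin{equation}\label{eq:book}
\Lambda D^{\frac1p}\max\{L,D\}^m\simeq L^{\alpha(p,q,m)} .
\end{equation}

\subsection{A pointwise estimate}

\begin{prop}\label{prop:pt}
Let $f$ be admissible and supported in a cube $Q_0$, and let $h=|W^{1/p}f|$. There
are a stopping family $\cS$ in $Q_0$ and functions $\phi_Q\ge0$ supported in $Q$
such that
\[
|W^{\frac1p}Tf|\lesssim\sum_{j\ge0}\Big(\sum_{Q\in\cB_j}\phi_Q^p\Big)^{\frac1p}
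\quad\text{a.e.\ on }Q_0,\qquad\text{and}\qquad
\av{\phi_Q}_{pr,Q}\lesssim\Lambda\av{h}_{t,3Q}.
\]
\end{prop}

\begin{proof}
In both cases below we apply Theorem \ref{thm:dom} to data satisfying
\begin{equation}\label{eq:data}
\rho_x\le\Gamma(x,z)\rho_z,\qquad\rho_y(F(y))\le2h(y).
\end{equation}
These give $\av{\rho_z(F)}_{3Q}\le2\Gamma_{3Q}h(z)$. Next we average the inequality
$\rho_x(v)^{1/3}\le\Gamma(x,z)^{1/3}\rho_z(v)^{1/3}$ over $z\in3Q$. By H\"older's
inequality with exponents $3$ and $\frac32$,
\[
\rho_x(v)\le\Gamma_{3Q}1(x)\Big(\frac1{|3Q|}\int_{3Q}\rho_z(v)^{\frac12}dz\Big)^2 .
\]
Hence \eqref{eq:dom1} and \eqref{eq:dom2} imply, for a.e.\ $x$,
\begin{equation}\label{eq:GR}
\rho_x(G_Q(x))\lesssim\Gamma_{3Q}h(x),\qquad
\rho_x(R_Q(x))\lesssim\Gamma_{3Q}1(x)\,\av{\Gamma_{3Q}h}_{3Q}.
\end{equation}

\emph{The case $q=p$.} Take $X=\C^n$, $F=f$, $\rho_z(v)=|V(z)v|$ and $A_Q=0$, so that
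$G_Q=0$. Put
\[
\phi_Q=J^{\frac1{p'}}\av{\Gamma_{3Q}h}_{3Q}\,(\Gamma_{3Q}1)\,\chi_Q .
\]
Each point lies in at most $J$ cubes of a block, so the pointwise bound follows from
\eqref{eq:GR} and H\"older's inequality. By \eqref{eq:RH1} and \eqref{eq:RH2},
$\av{\phi_Q}_{pr,Q}\lesssim L^{\frac1{p'}+\frac2p}\av{h}_{t,3Q}=\Lambda\av{h}_{t,3Q}$.

\emph{The case $q<p$.} Let $\theta=q/p$. Let $f_l(y)$ be the orthogonal projection
of $f(y)$ onto the span of the eigenvectors of $V(y)$ with eigenvalues in
$[2^l,2^{l+1})$. Since $f$ is admissible, $F=(f_l)_{l\in\mathbb Z}$ is a bounded
function with values in a finite dimensional space $X$ of finitely supported
sequences. Also $\Sigma F=f$, so $Tf=\Sigma\,TF$. We use the norms
\eqref{eq:norms}. Then $\|F(y)\|_*\le h(y)$ and $\rho_y(F(y))\le2\|F(y)\|_*$, so
\eqref{eq:data} holds.

Let $\cH$ be the space of all sequences with finite norm $\|\cdot\|_*$, and write
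$c_Q=\av{h}_{3Q}$. If $c_Q=0$ we take $A_Q=0$; such cubes have $G_Q=R_Q=0$ by
\eqref{eq:GR}, and we disregard them. Otherwise we choose $l_Q\in\mathbb Z$ with
$\frac12<2^{\theta l_Q}c_Q\le1$, and let $A_Q$ be the shift
$(A_Q\mathbf v)_l=v_{l-l_Q}$. Then
\begin{equation}\label{eq:shift}
\Sigma A_Q\mathbf v=\Sigma\mathbf v,\qquad
\|A_Q\mathbf v\|_*\le c_Q^{-1}\|\mathbf v\|_*,\qquad
\rho_x(A_Q\mathbf v)\le(2c_Q)^{\frac{1-\theta}\theta}\rho_x(\mathbf v).
\end{equation}
In particular $\av{\|A_QF\|_*}_{3Q}\le1$, and Theorem \ref{thm:dom} applies. Define
\[
\phi_{Q,1}=c_Q^{1-\theta}(\Gamma_{3Q}h)^\theta\chi_Q,\qquad
\phi_{Q,2}=c_Q^{1-\theta}\av{\Gamma_{3Q}h}_{3Q}^\theta(\Gamma_{3Q}1)^\theta\chi_Q .
\]
Since $\theta p=q$, \eqref{eq:RH1} gives
\begin{equation}\label{eq:phi12}
\av{\phi_{Q,1}}_{pr,Q}\lesssim L^{\frac1p}\av{h}_{q,3Q},\qquad
\av{\phi_{Q,2}}_{pr,Q}\lesssim L^{\frac2p}\av{h}_{q,3Q}.
\end{equation}

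We estimate the convex body terms one at a time. By \eqref{eq:dom1},
$\|G_Q(x)\|_*\lesssim c_Q$. So Lemma \ref{lem:interp} and \eqref{eq:GR} give
\[
\sum_{Q\in\cB_j}|V^\theta(x)\Sigma G_Q(x)|\lesssim\sum_{Q\in\cB_j}\phi_{Q,1}(x)
\le J^{\frac1{p'}}\Big(\sum_{Q\in\cB_j}\phi_{Q,1}(x)^p\Big)^{\frac1p}.
\]
We estimate the remainders one block at a time. Let
$\mathbf v=\sum_{Q\in\cB_j}A_QR_Q(x)$. Then $\|\mathbf v\|_*\lesssim\sqrt J$ by
\eqref{eq:dom3}, and
$\rho_x(\mathbf v)\lesssim\sum_{Q\in\cB_j}\phi_{Q,2}(x)^{1/\theta}$ by
\eqref{eq:shift} and \eqref{eq:GR}. We apply Lemma \ref{lem:interp} to $\mathbf v$,
and then H\"older's inequality, which is allowed because $1/\theta\le p$:
\begin{align*}
\Big|V^\theta(x)\sum_{Q\in\cB_j}\Sigma R_Q(x)\Big|=|V^\theta(x)\Sigma\mathbf v|
&\lesssim J^{\frac{1-\theta}2}\Big(\sum_{Q\in\cB_j}\phi_{Q,2}(x)^{\frac1\theta}\Big)^\theta\\
&\le J^{\frac{1+\theta}2-\frac1p}\Big(\sum_{Q\in\cB_j}\phi_{Q,2}(x)^p\Big)^{\frac1p}.
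\end{align*}
The pointwise bound therefore holds with
$\phi_Q=J^{\frac1{p'}}\phi_{Q,1}+J^{\frac{1+\theta}2-\frac1p}\phi_{Q,2}$. Finally,
\eqref{eq:phi12} and $J\simeq L$ give
\[
\av{\phi_Q}_{pr,Q}\lesssim\big(L+L^{\frac{p+q+2}{2p}}\big)\av{h}_{q,3Q}.\qedhere
\]
\end{proof}

\subsection{Summing the blocks}

The length of the blocks was chosen so that adding them costs only a constant.

\begin{lem}\label{lem:sum}
Let $\cS$ be a stopping family, let $1<a<\infty$ satisfy $a'\le J$, and let
$\phi_Q\ge0$ be supported in $Q$. Then
\[
\int\Big[\sum_{j\ge0}\Big(\sum_{Q\in\cB_j}\phi_Q^p\Big)^{\frac1p}\Big]^p
\le c_p\sum_{Q\in\cS}|Q|\av{\phi_Q}_{pa,Q}^p .
\]
\end{lem}

\begin{proof}
For a.e.\ $x\in Q_0$ let $\kappa(x)$ be the last generation containing $x$. Only the
blocks with $j\le\kappa(x)/J$ contribute at $x$. For these $j$, the numbers
$w_j=1+\kappa(x)/J-j$ satisfy $\sum_jw_j^{-p'}\le c_p$. Moreover
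$w_j\le2+(\kappa(x)-k)/J$ if $jJ\le k<(j+1)J$. By H\"older's inequality in $j$, the
integral is at most
\[
c_p\sum_k\sum_{Q\in\cS_k}\int_Q\phi_Q^p\Big(2+\frac{\kappa-k}J\Big)^p
\le c_p\sum_k\sum_{Q\in\cS_k}|Q|\av{\phi_Q}_{pa,Q}^p
\Big(2+\frac{\av{\kappa-k}_{pa',Q}}J\Big)^p .
\]
For $Q\in\cS_k$ we have $|\{x\in Q:\kappa(x)\ge k+i\}|\le2^{-i}|Q|$. Hence
$\av{\kappa-k}_{pa',Q}\le Cpa'\le CpJ$, with an absolute constant $C$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:A1} and \ref{thm:Aq}}

We first show that there is $c=c_{d,p}>0$ such that
\begin{equation}\label{eq:conj}
\|e^\varphi Tf\|_{L^p(W)}\lesssim\Lambda D^{\frac1p}\|e^\varphi f\|_{L^p(W)}
\end{equation}
for all admissible $f$ and all bounded real $\varphi$ with
$\|\varphi\|_{BMO}\le c/\max\{L,D\}$. By \eqref{eq:book}, the choice $\varphi=0$ is
the case $m=0$ of the theorem.

By the John--Nirenberg inequality, $\av{e^{|\varphi-\av{\varphi}_Q|}}_{\sigma,Q}\le2$
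for all cubes $Q$ whenever $\sigma\ge1$ and $\sigma\|\varphi\|_{BMO}\le c_d$. We
choose $c$ so that this applies to $\sigma=2pr'$ and to $\sigma=2D$. Define $a$ and
$t_1$ by
\[
\frac1a=\frac1r+\frac1{2r'},\qquad
\frac1{t_1}=\frac1t-\frac1{2D}=\frac1p+\frac1{2D}.
\]
Then $a'=2r'\le J$, $1<t_1<p$ and $(p/t_1)'\le2D$. Take a cube $Q_0$ containing the
support of $f$ and apply Proposition \ref{prop:pt}. Two applications of H\"older's
inequality give
\[
\av{e^\varphi\phi_Q}_{pa,Q}\le\av{e^\varphi}_{2pr',Q}\av{\phi_Q}_{pr,Q}
\lesssim\Lambda e^{\av{\varphi}_{3Q}}\av{h}_{t,3Q}
\lesssim\Lambda\av{e^\varphi h}_{t_1,3Q}.
\]
We now use Lemma \ref{lem:sum}, sparseness, and the Marcinkiewicz bound
$\|M\|_{L^\sigma\to L^\sigma}^\sigma\le c_{d,p}\sigma'$ for $1<\sigma\le p$:
\[
\int_{Q_0}|e^\varphi W^{\frac1p}Tf|^p
\lesssim\Lambda^p\sum_{Q\in\cS}|Q|\av{e^\varphi h}_{t_1,3Q}^p
\lesssim\Lambda^p\int M\big((e^\varphi h)^{t_1}\big)^{\frac p{t_1}}
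\lesssim\Lambda^pD\int(e^\varphi h)^p .
\]
Letting $Q_0$ increase to $\R^d$ proves \eqref{eq:conj}.

For $m\ge1$ we use the conjugation method of R.~Coifman, R.~Rochberg and G.~Weiss
\cite{CRW}, in the quantitative form of \cite{CPP}. If $b$ is bounded and not
constant, then
\[
T_b^mf=\frac{m!}{2\pi i}\int_{|\zeta|=\varepsilon}
e^{\zeta b}\,T(e^{-\zeta b}f)\,\frac{d\zeta}{\zeta^{m+1}},
\qquad\varepsilon=\frac c{\max\{L,D\}\|b\|_{BMO}} .
\]
We apply \eqref{eq:conj} to $e^{-\zeta b}f$ with $\varphi=\operatorname{Re}(\zeta b)$.
This gives
$\|T_b^mf\|_{L^p(W)}\lesssim\varepsilon^{-m}\Lambda D^{1/p}\|f\|_{L^p(W)}$, which by
\eqref{eq:book} is the required bound.

For a general $b$, truncate its real and imaginary parts at height $l$. The
resulting functions $b_l$ satisfy $\|b_l\|_{BMO}\lesssim\|b\|_{BMO}$, and
$b_l^if\to b^if$ in $L^2$ for $0\le i\le m$. Hence $T_{b_l}^mf\to T_b^mf$ a.e.\
along a subsequence, and Fatou's lemma finishes the proof. \qed

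\section{Sharpness of the exponents}\label{sec:sharp}

The examples exploit the logarithmic growth of the triangular truncation, which is
a known source of dimensional growth in vector valued problems; see \cite{NPiTV}.
We use the dyadic splitting of a triangular matrix that underlies the
Rademacher--Menshov theorem. For $q=p$, the idea of directions that turn by
geometrically decreasing angles along nested intervals comes from \cite{DPTV}. A
Cantor construction with two rates of decay, for matrices of fixed size, appears in
\cite{BYY}.

\subsection{Nested intervals and almost orthogonal vectors}

In this section $J\ge2$ and $N\ge1$ are integers, and all intervals of the
construction are half-open. Let $\cI_0=\{[0,1)\}$. For $k<4J$, divide each
$I\in\cI_k$ into $2^N$ equal \emph{cells}, and let $\cI_{k+1}$ consist of the middle
thirds of all these cells. Let $\Omega_k$ be the union of $\cI_k$, with
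$\Omega_k=\emptyset$ for $k>4J$, and put
\[
\nu=\sum_{k\ge1}\chi_{\Omega_k},\qquad E_k=\Omega_k\setminus\Omega_{k+1}.
\]
For $k<4J$ we have $\nu=k$ on $E_k$ and $|E_k|=\frac23\,3^{-k}$.

Let $I\in\cI_k$ with $k<4J$. Let $X_I$ be a Hilbert space with an orthonormal basis
$(\xi_{I,P})$ indexed by the intervals $P\in\cD(I)$ with $2^{-N}|I|\le|P|<|I|$.
Denote by $P^*$ the dyadic sibling of $P$. Put $\epsilon_P=1$ if $P$ lies to the
right of $P^*$, and $\epsilon_P=-1$ otherwise. For $x\in I$ define the unit vectors
\[
u_k(x)=N^{-\frac12}\sum_{P\ni x}\xi_{I,P},\qquad
e_k(x)=N^{-\frac12}\sum_{P\ni x}\epsilon_P\,\xi_{I,P^*}.
\]
They are constant on each cell. We set $u_k=e_k=0$ off $\Omega_k$, and
$u_k=e_k=0$ everywhere if $k\ge4J$. Our weights act on the orthogonal sum
$\C^n=\C e_*\oplus\bigoplus_IX_I$, where $e_*$ is one more unit vector.

If $x,y$ lie in different cells of $I$, there is exactly one $P$ with $x\in P$ and
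$y\in P^*$. If they lie in the same cell there is none. Hence
\begin{equation}\label{eq:gram}
(u_i(y),e_k(x))=
\begin{cases}
\frac1N\sgn(x-y),&\text{if $i=k<4J$ and $x,y$ are in different cells of one }I\in\cI_k,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
For given $x,y$, at most one pair $(i,k)$ gives a nonzero value. These inner products
are as small as we wish, and yet the lower bound in part (b) below does not depend
on $N$.

\begin{lem}\label{lem:cantor}
\textup{(a)} Let $R\subset\R$ be a bounded interval and $k=\min_R\nu$. Then $u_i$ and
$e_i$ are constant on $R$ for $i<k$, and
\[
|\{x\in R:\nu(x)\ge k+j\}|\le9\cdot3^{-j}|R|,\qquad j\ge0 .
\]
In particular $\|\nu\|_{BMO}\lesssim1$.

\textup{(b)} If $0\le k\le\min\{i,j\}$ and $i,j<4J$, then
\[
\int_{E_j}\int_{E_i}\frac{(u_k(y),e_k(x))}{x-y}\,dy\,dx\gtrsim3^{k-i-j}.
\]
\end{lem}

\begin{proof}
(a) If $k\ge1$, then $R$ lies in one component of $\Omega_k$, that is, in one
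interval of $\cI_k$. This gives the first assertion. For the second we may assume
that $j\ge2$ and $k+j\le4J$. Let $C$ be a cell of some $I\in\cI_{k+1}$, and suppose
that $R$ meets the middle third of $C$. Since $R\not\subset I$, the interval $R$
contains an outer third of $C$. Thus
$|R\cap C\cap\Omega_{k+j}|\le3^{1-j}|C|\le3^{2-j}|R\cap C|$, and we sum over $C$.

(b) The integrand is nonnegative by \eqref{eq:gram}. Let $C_1,\dots,C_{2^N}$ be the
cells of $I\in\cI_k$ in their natural order, and let $\delta=2^{-N}|I|$. We have
$|C_a\cap E_j|=\frac23\,3^{k-j}\delta$, and $|x-y|\le(|a-a'|+1)\delta$ on
$C_a\times C_{a'}$. So $I\times I$ contributes at least
\[
\frac49\,3^{2k-i-j}\,\frac\delta N\sum_{a\ne a'}\frac1{|a-a'|+1}
\gtrsim3^{2k-i-j}|I| .
\]
The intervals of $\cI_k$ have total length $3^{-k}$.
\end{proof}

We test the commutators with $b=\nu$. If $f,g$ are bounded and have disjoint compact
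supports, then
\begin{equation}\label{eq:test}
\Big|\iint\frac{(\nu(x)-\nu(y))^m(f(y),g(x))}{\pi(x-y)}\,dy\,dx\Big|
\le\|H_\nu^m\|_{L^p(W)\to L^p(W)}\|W^{\frac1p}f\|_{L^p}\|W^{-\frac1p}g\|_{L^{p'}} .
\end{equation}
We write $v\otimes v$ for the operator $w\mapsto(w,v)v$, and we keep the notation
$V=W^{1/q}$ and $\Gamma$. To prove Theorem \ref{thm:sharp} it suffices to have
$[W]_{A_q}\lesssim L$ and $\|b\|_{BMO}\lesssim1$, since $L$ and $b$ can be rescaled.

\subsection{Proof of Theorem \ref{thm:sharp} for $q<p$}

Here $J\simeq L$. The exponent $1+m$ comes from the usual scalar example. Take
$w=|x|^{1/J-1}$, $b=\log|x|$ and $f=\chi_{(e^{-J},1)}$. Then
$[w]_{A_q}\le[w]_{A_1}\lesssim J$. On $(0,e^{-2J})$ we have
$|H_b^mf|\ge J^{m+1}/\pi$, and this interval carries the fraction $e^{-2}$ of the
$w$-measure of $(0,1)$. So the norm of $H_b^m$ on $L^p(w)$ is $\gtrsim J^{m+1}$.

It remains to reach the exponent $\frac{p+q+2}{2p}+m$. Take $N=J$ and put
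\[
u(x)=u_{\nu(x)}(x),\qquad\psi(x)=\sqrt J\,e_*+\sum_ke_k(x).
\]
Then $|\psi|^2\le5J$, and $u(x)\perp\psi(x)$ by \eqref{eq:gram}. Let $B$ fix $e_*$ and
act as multiplication by $3^{k/q}$ on $X_I$ for $I\in\cI_k$. It commutes with
$u(x)\otimes u(x)$. Define positive definite matrices $B_x$ and $V(x)$ by
\[
B_x=B\big(\mathrm{Id}-(1-J^{-\frac1q})\,u(x)\otimes u(x)\big),\qquad
V(x)^2=B_x^2+3^{\frac{2\nu(x)}q}\psi(x)\otimes\psi(x),
\]
and let $W=V^q$.

\emph{The $A_q$ constant.} Let $x,y$ lie in an interval $R$, let $k=\min_R\nu$, and
suppose that $|V(y)v|\le1$. Then $|B_yv|\le1$ and $|(v,\psi(y))|\le3^{-k/q}$. The
first inequality gives $|B_xv|\le|Bv|\le J^{1/q}$. Together with \eqref{eq:gram} it
also gives, for all $i$ and $z$,
\[
|(v,e_i(z))|\le|B_y^{-1}e_i(z)|\le3^{-\frac iq}\Big(1+\frac{J^{1/q}}N\Big)
\le2\cdot3^{-\frac iq}.
\]
By Lemma \ref{lem:cantor}(a), $\psi(x)-\psi(y)=\sum_{i\ge k}(e_i(x)-e_i(y))$. Hence
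$|(v,\psi(x))|\lesssim3^{-k/q}$, and we conclude that
\[
\Gamma(x,y)^q\lesssim J+3^{\nu(x)-k}.
\]
The right side does not depend on $y$. Its average over $R$ is $\lesssim J$, by Lemma
\ref{lem:cantor}(a) and because $\nu\le4J$. Thus $[W]_{A_q}\lesssim J$, both for $q=1$
and for $q>1$.

\emph{The lower bound.} Let
\[
f=\sum_{0\le i<J}u\,\chi_{E_i},\qquad g=\sum_{3J\le j<4J}3^j\psi\,\chi_{E_j}.
\]
On $E_i$, the unit vector $u$ is an eigenvector of $W$ with eigenvalue $3^i/J$. Hence
$\|W^{1/p}f\|_{L^p}\le1$. Next, $|(v,\psi)|\le3^{-\nu/q}|Vv|$ for all $v$, so
$|V^{-1}\psi|\le3^{-\nu/q}$. With $\theta=q/p$, H\"older's inequality in an eigenbasis
of $V$ gives
\[
|W^{-\frac1p}\psi|=|V^{-\theta}\psi|\le|\psi|^{1-\theta}|V^{-1}\psi|^\theta
\lesssim J^{\frac{1-\theta}2}3^{-\frac\nu p}.
\]
Therefore $\|W^{-1/p}g\|_{L^{p'}}\lesssim J^{\frac{1-\theta}2+\frac1{p'}}$.

For $i,j$ as in the sums above, $y\in E_i$ and $x\in E_j$, we have
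$(f(y),g(x))=3^j(u_i(y),e_i(x))$ and $\nu(x)-\nu(y)\ge J$. By Lemma
\ref{lem:cantor}(b) with $k=i$, each of the $J^2$ pairs $(i,j)$ contributes
$\gtrsim J^m$ to the integral in \eqref{eq:test}. Consequently
\[
\|H_\nu^m\|_{L^p(W)\to L^p(W)}\gtrsim J^{m+2-\frac{1-\theta}2-\frac1{p'}}
=J^{m+\frac{p+q+2}{2p}},
\]
as required. \qed

\begin{rem}
In this example $\log n\lesssim J^2$. It follows that for $q<p<q+2$ and $T=H$ the
best constants in \eqref{eq:IPR} grow at least like $(\log n)^{\frac{q+2-p}{4p}}$.
Intermediate values of $n$ are reached by adding an identity block to $W$. We do not
claim that this rate is optimal.
\end{rem}

\subsection{Proof of Theorem \ref{thm:sharp} for $q=p$}

Let $J_1=L$ and $J_2=L^{p'-1}$, with $L$ so large that both are at least $2$. Put
\[
J=\lceil\max\{J_1,J_2\}\rceil,\qquad N=3^{4J},\qquad
\lambda=3^{\frac1p(1-\frac1{J_1})},\qquad\mu=3^{\frac1{p'}(1-\frac1{J_2})},
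\]
and
\[
\psi(x)=\sum_k\lambda^{\nu(x)-k}e_k(x),\qquad\eta(x)=\sum_k\mu^{\nu(x)-k}u_k(x).
\]
By \eqref{eq:gram}, $\eta(x)\perp\psi(x)$ and
$|(\eta(y),\psi(x))|\le(\lambda\mu)^{4J}/N\le1$ for all $x,y$. Define $W=V^p$ by
\[
V^2=(\mathrm{Id}+\psi\otimes\psi)(\mathrm{Id}+\eta\otimes\eta)^{-1}.
\]
The two factors commute, and at each point
\begin{equation}\label{eq:V}
|V\eta|\le1,\qquad|V^{-1}\psi|\le1,\qquad
(\mathrm{Id}+\eta\otimes\eta)^{-1}\le V^2\le\mathrm{Id}+\psi\otimes\psi .
\end{equation}

\emph{The $A_p$ constant.} Let $x,y$ lie in an interval $R$ and let $k=\min_R\nu$.
Since $\lambda\ge3^{1/(2p)}$ and $\mu\ge3^{1/(2p')}$, Lemma \ref{lem:cantor}(a) gives
\begin{align*}
\psi(x)&=\lambda^{\nu(x)-\nu(y)}\psi(y)+\zeta_1,&|\zeta_1|&\lesssim\lambda^{\nu(x)-k},\\
\eta(y)&=\mu^{\nu(y)-\nu(x)}\eta(x)+\zeta_2,&|\zeta_2|&\lesssim\mu^{\nu(y)-k}.
\end{align*}
Suppose that $|V(y)v|\le1$, and let $v_0=(\mathrm{Id}+\eta(y)\otimes\eta(y))^{-1}v$.
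Then $v=v_0+a\eta(y)$ with $a=(v_0,\eta(y))$. By \eqref{eq:V},
\[
|v_0|^2+|a|^2=(v_0,v)\le1,\qquad|(v_0,\psi(y))|=|(v,\psi(y))|\le1 .
\]
Using \eqref{eq:V} again, and $(\zeta_2,\psi(x))=(\eta(y),\psi(x))$, we obtain
\begin{align*}
|V(x)v_0|&\le|v_0|+|(v_0,\psi(x))|\lesssim\lambda^{\nu(x)-k},\\
|V(x)\eta(y)|&\le\mu^{\nu(y)-\nu(x)}+|\zeta_2|+|(\zeta_2,\psi(x))|
\lesssim\mu^{\nu(y)-k}.
\end{align*}
Thus $\Gamma(x,y)\lesssim\lambda^{\nu(x)-k}+\mu^{\nu(y)-k}$. By Lemma
\ref{lem:cantor}(a),
\[
[W]_{A_p}\lesssim\sum_{j\ge0}3^{-\frac j{J_1}}
+\Big(\sum_{j\ge0}3^{-\frac j{J_2}}\Big)^{p-1}\lesssim J_1+J_2^{p-1}=2L .
\]

\emph{The lower bound.} If $J_1\ge J_2$, let $Z_f=[J,2J)\cap\mathbb Z$ and
$Z_g=[3J,4J)\cap\mathbb Z$. If $J_1<J_2$, interchange these two sets. Put
\[
f=\sum_{i\in Z_f}3^{\frac ip}\eta\,\chi_{E_i},\qquad
g=\sum_{j\in Z_g}3^{\frac j{p'}}\psi\,\chi_{E_j}.
\]
By \eqref{eq:V}, $\|W^{1/p}f\|_{L^p}\|W^{-1/p}g\|_{L^{p'}}\le J$. On $Z_f\times Z_g$
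the difference $j-i$ has constant sign and $|j-i|\ge J$. By Lemma
\ref{lem:cantor}(b), the left side of \eqref{eq:test} is at least a constant times
\[
J^m\sum_{i,j}\sum_{k=0}^{\min\{i,j\}}3^{\frac ip+\frac j{p'}}\mu^{i-k}\lambda^{j-k}3^{k-i-j}
=J^m\sum_{i,j}\sum_{k=0}^{\min\{i,j\}}3^{-\frac{i-k}{p'J_2}-\frac{j-k}{pJ_1}} .
\]
For each of the $J^2$ pairs $(i,j)$, consider the $k$ with
$0\le\min\{i,j\}-k\le\min\{J_1,J_2\}$. There are at least $\min\{J_1,J_2\}$ of them,
and by the choice of $Z_f$ and $Z_g$ they satisfy $i-k\le8J_2$ and $j-k\le8J_1$. So
each contributes $\gtrsim1$, and
\[
\|H_\nu^m\|_{L^p(W)\to L^p(W)}\gtrsim J^{m+1}\min\{J_1,J_2\}\ge J^mJ_1J_2
\ge L^{p'+m\max\{1,p'-1\}} .
\]
Since $p'-1=\frac1{p-1}$, this completes the proof of Theorem \ref{thm:sharp}. \qed

\end{document}
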